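\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\title{Blowing-up steady states of the Shigesada-Kawasaki-Teramoto competition model in arbitrary dimension and at multiple eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kuto and Wu constructed unstable steady states of the second shadow system of the SKT model which blow up as a diffusion rate $d_2$ approaches $a_2/\lambda$. They assumed that $\lambda$ is a simple Neumann eigenvalue and that the dimension is $N\le4$. We prove that blowing-up branches exist in every dimension, at every eigenvalue of odd multiplicity. The parity condition cannot be removed: there are smooth domains, already in the plane, whose least positive eigenvalue is double and produces no blow-up. We find the profile and the rate of all blowing-up steady states. For any multiplicity, we prove that all of them are unstable if $N\le4$ or if the second cross-diffusion coefficient is positive, and we obtain a partial result in the remaining case. For the original model with a large cross-diffusion coefficient $\alpha$, we connect the lower and upper branches. At a simple eigenvalue the connecting branch turns back at distance $(C+o(1))\alpha^{-1/2}$ from $a_2/\lambda$, with an explicit constant $C$.
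\end{abstract}

\section{Introduction}
We study positive steady states of the competition model
\begin{equation}\label{SKT}
\begin{cases}
u_t=d_1\Delta[(1+\alpha v)u]+u(a_1-b_1u-c_1v)&\text{in }\Omega\times(0,T),\\
v_t=d_2\Delta[(1+\beta u)v]+v(a_2-b_2u-c_2v)&\text{in }\Omega\times(0,T),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,T),
\end{cases}
\end{equation}
introduced by Shigesada, Kawasaki and Teramoto \cite{SKT} to describe the segregation of two species. Here $\Omega\subset\R^N$ is a bounded smooth domain, $\beta\ge0$, and the other coefficients are positive constants. We write $A=a_1/a_2$ and $B=b_1/b_2$. All equations on $\Omega$ below, including the eigenvalue problem for $-\Delta$, carry homogeneous Neumann conditions.

Lou and Ni \cite{LN1,LN2} developed the elliptic theory of \eqref{SKT}. For $N\le3$, small $\beta$ and generic coefficients, they found two possible limits of nonconstant steady states as $\alpha\to\infty$ with $d_1$ fixed. Either $uv$ tends to a constant $\tau_*>0$ and $v$ to a solution of the \emph{1st shadow system}
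\begin{equation}\label{sh1}
d_2\Delta v+v(a_2-c_2v)-b_2\tau_*=0,\qquad
\int_\Omega\frac1v\Bigl(a_1-\frac{b_1\tau_*}{v}-c_1v\Bigr)=0,
\end{equation}
or $(u,\alpha v)$ tends to a solution of the \emph{2nd shadow system}
\begin{equation}\label{sh2}
\begin{cases}
d_1\Delta[(1+w)u]+u(a_1-b_1u)=0,\\
d_2\Delta[(1+\beta u)w]+w(a_2-b_2u)=0.
\end{cases}
\end{equation}

Lou, Ni and Yotsutani analysed \eqref{sh1} on an interval in \cite{LNY1}. Let $\lambda_1$ be the least positive eigenvalue of $-\Delta$. For $d_2$ slightly below $a_2/\lambda_1$, stable steady states of \eqref{SKT} arising from \eqref{sh1} were obtained by Ni, Wu and Xu \cite{NWX} for $N=1$, and in \cite{LNY2} for $N\le4$ and simple $\lambda_1$. These form the \emph{upper branches}. For more recent existence results when a random diffusion rate is large, see \cite{LTW}.

The \emph{lower branches} arise from \eqref{sh2}. Kuto \cite{Ku} found, for $N=1$ and $\beta=0$, a branch of \eqref{sh2} on which $w$ blows up as $a_2/d_2\to\lambda_1$. Li and Wu \cite{LW} treated the further limit $d_1\to\infty$. The work closest to ours is that of Kuto and Wu.

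\begin{thm}[{\cite[Theorems 2.2--2.4]{KW}}]\label{KWthm}
Let $N\le4$ and $A>B$, and let $\lambda>0$ be a simple eigenvalue. For small $\varepsilon=a_2/\lambda-d_2>0$, the system \eqref{sh2} has two $C^1$ curves of positive solutions along which $u$ and $\varepsilon w$ have positive limits as $\varepsilon\to0$. Their linearizations have an eigenvalue $\lambda\varepsilon(1+o(1))$. For $\varepsilon$ bounded away from zero and $\alpha$ sufficiently large, these solutions perturb to unstable steady states of \eqref{SKT}.
\end{thm}

The introduction of \cite{KW} formulates two conjectures. The first is that \eqref{sh2} has a branch blowing up at $a_2/\lambda_1$ on multi-dimensional domains. The second is that the lower branches of \eqref{SKT} connect to the upper ones. Theorem \ref{KWthm} proves the first under its two restrictions. It also provides lower branches, but does not continue them to the upper ones.

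Both restrictions reflect real difficulties. If $N\ge5$, the reduced equation of \cite{KW} may have no root, and we shall see that $u$ then becomes unbounded. If $\lambda$ is multiple, the reduced equation is in general not variational.

We remove the restriction on $N$ from the existence theorem and replace simplicity by odd multiplicity. We show that the first conjecture is false for even multiplicity. Our asymptotic and instability results concern all blowing-up solutions, at eigenvalues of any multiplicity. We also prove the second conjecture for $N\le4$ and odd multiplicity; the connecting branch itself exists for every $N$. One case of the instability problem remains open, as explained in Remark \ref{open}.

\section{Setting of the problem and main results}
With $w=\alpha v$, the system \eqref{SKT} becomes
\begin{equation}\label{uw}
\begin{cases}
u_t=d_1\Delta[(1+w)u]+u(a_1-b_1u-c_1w/\alpha),\\
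w_t=d_2\Delta[(1+\beta u)w]+w(a_2-b_2u-c_2w/\alpha).
\end{cases}
\end{equation}
We allow $\alpha=\infty$, which gives the evolution problem for \eqref{sh2}. Only $d_2$ and $\alpha$ vary in the theorems below. A steady state is \emph{spectrally unstable} if the linearization of \eqref{uw} has an eigenvalue with positive real part.

Let $\av{\cdot}$ be the mean over $\Omega$. The norms $\|\cdot\|_q$ refer to the measure $dx/|\Omega|$, and $\|\cdot\|=\|\cdot\|_2$. Put
\[
\kappa=\frac AB,\quad r=\frac{a_1}{d_1},\quad \mu=\frac{a_2}{d_2},\quad b=\frac{\beta a_2}{b_2},\quad e_i=\frac{c_i}{a_i},\quad f(U)=U-\frac{U^2}{\kappa}.
\]
We adapt the transformation of \cite{KW}, scaling by the mean of $w$ instead of by $\varepsilon$. For a positive steady state, set
\begin{gather*}
s=\av w,\qquad \delta=1/s,\qquad \rho=s/\alpha,\qquad U=b_2u/a_2,\qquad W=\delta w,\\
\phi=(\delta+W)U,\qquad \psi=(1+bU)W,\qquad z=\psi-(1+b)\phi .
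\end{gather*}
With $F=f(U)-\rho e_1UW$, the stationary problem reads
\begin{equation}\label{main}
\Delta\phi+\delta rF=0,\qquad \Delta\psi+\mu W(1-U-\rho e_2W)=0,\qquad \av W=1 .
\end{equation}
Since $W(1-U)=z+(1+b)\delta U$, the second equation can be replaced by
\begin{equation}\label{zeq}
\Delta z+\mu z+\delta(1+b)(\mu U-rF)-\rho\mu e_2W^2=0 .
\end{equation}

We call $d\in(0,\infty)$ a \emph{blow-up point} if \eqref{sh2} has nonconstant positive solutions with $d_2\to d$ and $\|u\|_\infty+\|w\|_\infty\to\infty$. By Lemma \ref{basic} below, this requires $A>B$ and $s\to\infty$. More generally, a \emph{large sequence} is a sequence of positive steady states of \eqref{uw} with
\[
d_{2,n}\to d\in(0,\infty),\qquad s_n\to\infty,\qquad s_n/\alpha_n\to0 .
\]

For an eigenvalue $\lambda>0$, let $E$ be its eigenspace, $P$ the orthogonal projection onto $E$, and $\varepsilon=a_2/\lambda-d_2$. Let $\Sigma$ be the set of $\zeta\in E$ such that $\zeta\ge-1$ and
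\[
\av{(1+\zeta)^{-2}}\le\kappa\av{(1+\zeta)^{-1}}<\infty,\qquad\text{with equality if }\min\zeta>-1 .
\]
For $\kappa>1$, each ray of $E$ from the origin meets $\Sigma$ exactly once (Lemma \ref{ray}). Thus $\Sigma=\{\zeta_+,\zeta_-\}$ when $\lambda$ is simple. For $\zeta\in\Sigma$ we have $M:=\av{(1+\zeta)^{-1}}\in(1,\kappa)$, so the numbers
\begin{equation}\label{K}
K_1=(1+b)\frac{\lambda(M-1)+r(1-M/\kappa)}{\av{\zeta^2}},\qquad
K_2=\lambda e_2\frac{\av{\zeta^2(2+\zeta)}}{\av{\zeta^2}}
\end{equation}
are positive.

\begin{thm}\label{asym}
Let $N\ge1$ and $A>B$. For every large sequence, $\lambda=a_2/d$ is an eigenvalue. Along a subsequence there is $\zeta\in\Sigma$, called the profile, such that
\[
\frac{w_n}{s_n}\to1+\zeta,\qquad \frac{a_2}{b_2u_n}\to1+\zeta\qquad\text{uniformly in }\overline\Omega,
\]
and
\begin{equation}\label{rate}
\varepsilon_n=\frac{a_2}{\lambda^2}\Bigl(\frac{K_1}{s_n}+\frac{K_2s_n}{\alpha_n}\Bigr)(1+o(1)).
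\end{equation}
\end{thm}

\begin{thm}\label{exist}
Let $N\ge1$ and $A>B$, and let $\lambda>0$ have odd multiplicity. Then $a_2/\lambda$ is a blow-up point. More precisely, there are $s_0,C>0$ and a connected set $\varGamma\subset C(\overline\Omega)^2\times\R$ of nonconstant positive solutions $(u,w,d_2)$ of \eqref{sh2}, on which $\av w$ ranges over $[s_0,\infty)$ and $C^{-1}\le\varepsilon\av w\le C$. In particular, every small $\varepsilon>0$ is attained. If $\lambda$ is simple, there are two such sets $\varGamma_\pm$, with profiles $\zeta_\pm$.
\end{thm}

\begin{thm}\label{counter}
Let $A>B$, $\lambda>0$ and $d_1\lambda/a_2\notin\{A,B\}$. Let $m\ge2$ be even with $(m-5)A<(m-3)B$, which is automatic for $m=2,4$. Suppose that $N\ge3$ or $N=m=2$. Then there is a bounded smooth domain in $\R^N$ whose least positive eigenvalue equals $\lambda$ and has multiplicity $m$, and for which $a_2/\lambda$ is not a blow-up point for any $\beta\ge0$.
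\end{thm}

We say that a profile $\zeta$ satisfies condition (H) if at least one of the following holds:
\[
\text{(a) }\beta>0;\qquad \text{(b) }\min\zeta>-1;\qquad \text{(c) }B/2<d_1\lambda/a_2\le32B .
\]
Alternative (b) always holds when $N\le4$.

\begin{thm}\label{inst}
Let $N\ge1$ and $A>B$, and let $\lambda>0$ have any multiplicity. Consider a large sequence whose profile satisfies {\rm(H)}, with $\alpha_n=\infty$ or, more generally, $s_n^2/\alpha_n\to0$. Then the linearization of \eqref{uw} has an eigenvalue $\sigma_n=\lambda\varepsilon_n(1+o(1))$. Hence these steady states are spectrally unstable for large $n$.

If $\lambda$ is simple and $\zeta_\pm$ satisfies {\rm(H)}, then $\sigma_n$ is real, and $\varGamma_\pm$ can be chosen to be a smooth curve parameterized by $\varepsilon$.
\end{thm}

In the next statement, $\asymp$ means that the ratio lies between two positive constants independent of $\alpha$ and $\varepsilon$.

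\begin{thm}\label{full}
Let $N\ge1$ and $A>B$, and let $\lambda>0$ have odd multiplicity. There are $\delta_0,C>0$ such that, for all large $\alpha$, \eqref{SKT} has a compact connected set $\varGamma^{(\alpha)}$ of nonconstant positive steady states $(u,v,d_2)$, on which $\av v$ ranges over $[1/(\alpha\delta_0),\delta_0]$ and
\begin{equation}\label{two}
\varepsilon\asymp\frac1{\alpha\av v}+\av v .
\end{equation}

{\rm(i)} For $C\alpha^{-1/2}\le\varepsilon\le1/C$, the set $\varGamma^{(\alpha)}$ contains a lower solution with $\alpha\av v\asymp1/\varepsilon$ and a distinct upper solution with $\av v\asymp\varepsilon$. Let $\alpha\to\infty$ with $\varepsilon$ fixed. Along a subsequence, the lower solutions $(u,\alpha v)$ converge to a nonconstant positive solution of \eqref{sh2}. If $\min\zeta>-1$ for all $\zeta\in\Sigma$, in particular if $N\le4$, the upper solutions $(uv,v)$ converge along a subsequence to a nonconstant positive solution of \eqref{sh1}.

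{\rm(ii)} If $\lambda$ is simple, there are two such sets $\varGamma^{(\alpha)}_\pm$. With $K_1,K_2$ evaluated at $\zeta_\pm$,
\[
\min_{\varGamma_\pm^{(\alpha)}}\varepsilon=\frac{2a_2}{\lambda^2}\sqrt{\frac{K_1K_2}{\alpha}}\,(1+o(1))\qquad\text{as }\alpha\to\infty .
\]
If $\zeta_\pm$ satisfies {\rm(H)} and $0<\omega_0<K_1/K_2$, there is $s_1$ independent of $\alpha$ such that all states on $\varGamma^{(\alpha)}_\pm$ with $s_1\le\alpha\av v\le\sqrt{\omega_0\alpha}$ are spectrally unstable.
\end{thm}

\begin{remark}\label{open}
Profiles with $\min\zeta=-1$ do occur. For example, let $N\ge5$ and take the ray of an eigenfunction whose minimum points are nondegenerate. Then $\av{(1+\zeta)^{-2}}$ stays bounded up to the point where $\min\zeta=-1$, and that point belongs to $\Sigma$ for all large $A/B$. Our existence and asymptotic results include such profiles without restriction. We do not know whether instability holds in the remaining case, where simultaneously $\beta=0$, $N\ge5$, $\min\zeta=-1$ and (c) fails.
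\end{remark}

Section 3 proves Theorems \ref{asym} and \ref{exist}. Sections 4, 5 and 6 prove Theorems \ref{inst}, \ref{full} and \ref{counter}, respectively. We usually omit the index $n$ of a sequence.

\section{Asymptotic behavior and existence of the solution branches near the blow-up points}

\subsection{A priori estimates and the limiting profiles}
The monotonicity in the first lemma is due to Lou, Ni and Yotsutani \cite{LNY2}. We include the proof because Section 6 uses it on other probability spaces.

\begin{lem}\label{ray}
Let $\varphi\not\equiv0$ be bounded with mean zero, and let $M_j(t)=\av{(1+t\varphi)^{-j}}$ for $0\le t<t_*:=-1/\inf\varphi$. Then $(M_2/M_1)'>0$ on $(0,t_*)$. If $\kappa>1$, each ray of $E$ meets $\Sigma$ exactly once, and $0\notin\Sigma$. If $N\le4$, then $\min\zeta>-1$ for all $\zeta\in\Sigma$.
\end{lem}

\begin{proof}
We have $tM_j'=j(M_{j+1}-M_j)$ and $M_1M_3\ge M_2^2$. Also $M_2\ge M_1^2>M_1$ for $t>0$, by Jensen's inequality. Hence
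\[
tM_1^2(M_2/M_1)'=2M_1M_3-M_1M_2-M_2^2\ge M_2(M_2-M_1)>0 .
\]
The ratio starts from $1$. If it never reaches $\kappa$, then $M_2\le\kappa^2$ on $(0,t_*)$, and Fatou's lemma and dominated convergence show that $t_*\varphi\in\Sigma$. Otherwise the unique root of $M_2=\kappa M_1$ gives the only point of $\Sigma$ on the ray.

Finally, $\nabla\zeta$ vanishes at a zero $x_0$ of $1+\zeta\ge0$, also when $x_0\in\partial\Omega$. Thus $1+\zeta\le C|x-x_0|^2$, and $(1+\zeta)^{-2}$ is not integrable if $N\le4$.
\end{proof}

\begin{lem}\label{basic}
For bounded $\mu,b,\kappa$, every positive solution of \eqref{main} satisfies
\begin{gather*}
\av{U^2}\le\kappa\av U\le\kappa^2,\qquad \|F\|_1\le C,\qquad W\le\psi\le C,\\
\av\phi=1+\delta\av U-\rho e_2\av{W^2},\qquad \phi\le\av\phi+C\delta,\qquad \|\phi-\av\phi\|_{q_0}\le C\delta,
\end{gather*}
where $q_0\in(1,2)$ depends only on $N$. In particular $\|U\|_\infty+\|w\|_\infty\le C(1+s)$. If $\rho=0$ and the solution is nonconstant, then $\kappa>1$.
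\end{lem}

\begin{proof}
The first two bounds follow from $\av F=0$ and $F\le f(U)\le\kappa/4$. Integrating the equation for $\psi$ gives $\av{WU}=1-\rho e_2\av{W^2}$. This yields the formula for $\av\phi$ and the bound $\av\psi\le1+b$. Since $-\Delta\psi\le\mu\psi$, for an integer $j>N/2$ we have
\[
\psi\le(1+\mu)^j(1-\Delta)^{-j}\psi\le C\av\psi .
\]
The Neumann Green function is bounded below, and is bounded in $L^{q_0}$ uniformly in its pole for $q_0$ close to $1$. We add a constant to make it nonnegative. Then $F\le\kappa/4$ and $\|F\|_1\le C$ give the two bounds on $\phi$. Note also that $U\le s\phi$.

If $\rho=0$, division of the second equation by $\psi$ gives
\[
\frac{1-\av U}{1+b}\le\Bigl\langle\frac{1-U}{1+bU}\Bigr\rangle=-\frac1\mu\av{|\nabla\log\psi|^2}.
\]
Hence $1\le\av U\le\av{U^2}/\av U=\kappa$, and $\kappa=1$ forces $U$ and $\psi$ to be constant.
\end{proof}

For the degree argument we let $b$ and $\kappa$ vary in the next lemma.

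\begin{lem}\label{limit}
Take positive solutions of \eqref{main} with $\delta,\rho\to0$ and $\mu\to\lambda>0$. Suppose that $b$ converges and that $\kappa$ converges to a limit greater than $1$. Then $\lambda$ is an eigenvalue and, along a subsequence, $z\to\zeta\in\Sigma$ in $L^1$ and $\psi$ converges uniformly. Put
\[
W_0=1+\zeta,\qquad U_0=1/W_0,\qquad \cZ=\{W_0=0\}.
\]
Then $(\phi,W,U)\to(1,W_0,U_0)$ locally uniformly on $\overline\Omega\setminus\cZ$, and
\begin{equation}\label{murate}
\mu-\lambda=(K_1+o(1))\delta+(K_2+o(1))\rho .
\end{equation}
If $\rho=0$ and $\cZ=\emptyset$, then also
\begin{equation}\label{red}
K_1\zeta+(1+b)P[\lambda U_0-rf(U_0)]=0 .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{basic}, $\phi\to1$ in $L^1$ and $WU\le\phi\le1+o(1)$. Thus $\Delta\psi$ is bounded, and a subsequence of $\psi$ converges in $C^1$. Write its limit as $1+b+\zeta$. Then $z\to\zeta$ in $L^1$, and \eqref{zeq} gives $\Delta\zeta+\lambda\zeta=0$.

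The identity $W=\psi-b\phi+b\delta U$ shows that $W\to W_0$ in $L^1$ and that $W\ge W_0-o(1)$ uniformly. So $W_0\ge0$, and $U\le\phi/W$ is bounded on compact subsets of $\overline\Omega\setminus\cZ$. On such sets $\Delta\phi=O(\delta)$, and local elliptic estimates give the locally uniform convergence.

The set $\cZ$ is null, since $W_0$ is analytic in $\Omega$ and has mean $1$. As $U$ is bounded in $L^2$, we get $U\to U_0$ in $L^1$. Fatou's lemma gives $\av{U_0^2}\le\kappa\av{U_0}$, and $\av F=0$ gives equality when $\cZ=\emptyset$. Since $\kappa>1$, it follows that $\zeta\ne0$ and $\zeta\in\Sigma$.

Testing \eqref{zeq} with $\zeta$, we obtain
\[
(\mu-\lambda)\av{z\zeta}=\delta(1+b)\av{(rF-\mu U)\zeta}+\rho\mu e_2\av{W^2\zeta}.
\]
Here $\av{U\zeta}\to1-M$ and $\av{W^2\zeta}\to\av{\zeta^2(2+\zeta)}$. The function $F$ may concentrate on $\cZ$. However, it has mean zero and is bounded in $L^1$, while $W_0$ vanishes on $\cZ$. Therefore
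\[
\av{F\zeta}=\av{FW_0}\to\av{f(U_0)W_0}=1-M/\kappa .
\]
This proves \eqref{murate}. Applying $P$ to \eqref{zeq} and dividing by $\delta$ gives \eqref{red}.
\end{proof}

\begin{lem}\label{unif}
If $b$ is fixed in Lemma \ref{limit}, then $W\to W_0$ and $1/U\to W_0$ uniformly in $\overline\Omega$, and
\begin{equation}\label{fine}
b\delta U^2\le C,\qquad s\|\phi-\av\phi\|^2+sb\|\nabla\phi\|^2\to0 .
\end{equation}
If $b>0$, then also $\phi\to1$ uniformly.
\end{lem}

\begin{proof}
Since $\phi$ is bounded, $s\|\phi-\av\phi\|^2\le C\delta^{q_0-1}\to0$.

Let $b>0$, and put $y^*=\psi-b\phi=W-b\delta U$. At a minimum point of $y^*$, in $\Omega$ or on $\partial\Omega$, we have $0\le\Delta y^*\le C+b\delta rf(U)$. So $\delta U^2\le C$ at that point, and $y^*\ge-C\sqrt\delta$ everywhere. Consequently
\[
b\delta U\le W+C\sqrt\delta\le C/U+C\sqrt\delta ,
\]
which gives $\delta U^2\le C$ everywhere. Now $\Delta\phi$ is bounded and tends to zero in $L^1$, so $\phi\to1$ uniformly. The uniform limits of $W$ and $1/U=(\delta+W)/\phi$ follow. Moreover $s\|\nabla\phi\|^2=r\av{F(\phi-1)}\to0$.

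Let $b=0$. Then $W=\psi$ converges uniformly, and it remains to show that $U$ is large near $\cZ$. Fix $K>1$ and put $V=(1+w)(K-U)=K(1+w)-s\phi$. On $\{V>0\}$,
\[
-\Delta V\le K\mu w(1-U)-rF\le K\mu V+C_K .
\]
For $0<t<1/K$, let $\Omega_t=\{W_0<t\}$. For large $n$ we have $V<0$ near $\{W_0=t\}$. Hence $\widetilde V=V^+1_{\Omega_t}$ satisfies $(1-\Delta)\widetilde V\le C_K(1+\widetilde V)1_{\Omega_t}$ weakly. Since $(1-\Delta)^{-1}$ maps $L^N$ into $L^\infty$,
\[
\|\widetilde V\|_\infty\le C_K|\Omega_t|^{1/N}(1+\|\widetilde V\|_\infty).
\]
For small $t$ this gives $\widetilde V\le1$, and so $U\ge K-1$ in $\Omega_t$.
\end{proof}

Theorem \ref{asym} follows from Lemmas \ref{limit} and \ref{unif}, because $\varepsilon=a_2(\mu-\lambda)/(\lambda\mu)$.

\subsection{Computation of the degree and proof of Theorem \ref{exist}}
Odd multiplicity is the classical hypothesis for bifurcation from infinity \cite{Ra}. Here the nonlinear constraint $\av F=0$ survives in the limit, so we compute a degree directly.

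Let $m=\dim E$, and let $J\subset(0,\infty)$ be a compact neighborhood of $\lambda$ containing no other eigenvalue. Denote the given values of $b,\kappa$ by $b^*,\kappa^*$. Choose $R>0$ such that $\min\zeta>-1$ whenever $\zeta\in E$ and $\|\zeta\|\le R$. By Lemma \ref{ray}, there is $\kappa_1\in(1,\kappa^*]$ for which $\Sigma\subset\{\|\zeta\|<R\}$. We regard
\[
(\delta,\rho,b,\kappa)\in(0,\delta_0]\times[0,\delta_0]\times[0,b^*]\times[\kappa_1,\kappa^*]
\]
as independent parameters in \eqref{main}, and $\mu\in J$ as an unknown. If $\delta_0$ is small, Lemma \ref{limit} shows by contradiction that all positive solutions satisfy $\mu\in\operatorname{int}J$ and
\begin{equation}\label{apri}
C^{-1}(\delta+\rho)\le\mu-\lambda\le C(\delta+\rho),\qquad \|Pz\|\ge C^{-1},\qquad \av\phi\ge\tfrac12 .
\end{equation}
In particular they are nonconstant.

The map $(U,W)\mapsto(\phi,\psi)$ is a diffeomorphism of $(0,\infty)^2$, also for $\delta=b=0$. Write $\mu=\lambda+\delta\theta$ and
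\[
\mathcal G=\theta z+(1+b)(\mu U-rF)-(\rho/\delta)\mu e_2W^2,
\]
omitting the last term when $\rho=0$. Let $S_0$ and $S_\lambda$ be the inverses of $-\Delta$ and $-\Delta-\lambda$ on the orthogonal complements of their kernels, extended by zero. The positive solutions of \eqref{main} are the zeros of
\[
\mathcal F(\phi,z,\theta)=
\begin{pmatrix}
\phi-\av\phi-\delta rS_0F+\av W-1\\
z-Pz-\delta S_\lambda\mathcal G+P\mathcal G\\
\av F
\end{pmatrix}
\]
in the open set $\{\phi>0,\ \psi>0,\ \mu\in\operatorname{int}J\}\subset C(\overline\Omega)^2\times\R$. The map $I-\mathcal F$ is locally compact.

For $\delta$ bounded away from zero, $U\le\phi/\delta$ is bounded. Then $\phi$ and $\psi$ solve linear homogeneous equations with bounded coefficients, and Harnack's inequality bounds them from below. So the zeros form a compact subset of the open set, uniformly in these parameters. The Leray--Schauder degree of $\mathcal F$ is therefore defined and independent of the parameters.

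\begin{lem}\label{deg}
The degree of $\mathcal F$ is $1+(-1)^{m-1}$. If $m=1$, each of the two parts $\{\av{z\zeta_\pm}>0\}$ has degree $1$.
\end{lem}

\begin{proof}
Take $\rho=b=0$ and $\kappa=\kappa_1$. Then $\mathcal F$ extends continuously to $\delta=0$. All profiles now have $\cZ=\emptyset$, so Lemma \ref{limit} shows that the zero set remains compact for $\delta\in[0,\delta_0]$.

At $\delta=0$, the first component of $\mathcal F$ is $\phi-1+\av z$, and the second can vanish only if $z\in E$. We may thus remove $\av z$ by a homotopy. By the reduction property, the degree equals the Brouwer degree of
\[
(\zeta,\theta)\mapsto\bigl(\theta\zeta+P[\lambda U_0-rf(U_0)],\ \av{f(U_0)}\bigr),\qquad U_0=(1+\zeta)^{-1},
\]
on $\{\zeta\in E:\min\zeta>-1\}\times\R$. The last component is positive near $\zeta=0$ and negative for $\|\zeta\|\ge R$. Fix a unit vector $\varphi\in E$. The linear homotopy to
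\[
(\zeta,\theta)\mapsto(\theta\zeta-\varphi,\ R^2-\|\zeta\|^2)
\]
then has a compact zero set, on which $\zeta\ne0$. The final map has the two zeros $\pm(R\varphi,1/R)$, with Jacobian $2R^2\theta^{m-1}$. Both assertions follow, since $Pz\ne0$ at all zeros throughout the homotopies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
We use the continuation principle \cite{LS}: if the zero set over a compact parameter interval is compact and the degree is nonzero, then a connected set of zeros joins the two ends of the interval.

Apply it with $\rho=0$ and $\delta\in[\delta_1,\delta_0]$. The zeros at $\delta_0$ that are joined to the level $\delta_1$ form a nonempty compact set, which decreases as $\delta_1\downarrow0$. The component of a point in the intersection of these sets covers $(0,\delta_0]$. Together with \eqref{apri}, this gives $\varGamma$. For $m=1$ we argue separately in the two parts of Lemma \ref{deg}.
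\end{proof}

\section{Instability of the blowing-up steady states}
Fix a large sequence whose profile $\zeta$ satisfies (H), and assume that $s\rho=s^2/\alpha\to\omega\in[0,\infty)$. By \eqref{murate},
\[
s(\mu-\lambda)\to\theta:=K_1+\omega K_2 .
\]
Let $\cA$ be $s/d_2$ times the linearized operator of \eqref{uw}, acting on perturbations $(p,q)$ of $(U,w)$.

\begin{prop}\label{eig}
Suppose that $\omega=0$ or that $\lambda$ is simple. Then $\cA$ has an eigenvalue converging to $\Lambda=K_1-\omega K_2$. If $\lambda$ is simple, this eigenvalue is real for large $n$, and every bounded sequence of eigenvalues converges to $\Lambda$.
\end{prop}

When $\cZ\ne\emptyset$, the coefficients of $\cA$ are singular in the limit. We shall prove an energy estimate which needs no description of $U$ near $\cZ$ beyond Lemma \ref{unif}. It shows that a resolvent of $\cA$ is close to an operator of finite rank.

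\subsection{The resolvent problem}
Put $\tau=d_2/d_1$ and
\[
h=(1+w)p+Uq,\qquad y=q-bp,\qquad k=y+bh,\qquad D=1+w+bU .
\]
Thus $h$ and $k$ are the variations of $(1+w)U$ and $(1+bU)w$, and $Dp=h-Uy$. For real $L$, the equation $(L-\cA)(p,q)=(g_1,g_2)$ reads
\begin{align}
s\Delta h+srf'(U)p&=\tau(Lp-g_1)+\rho re_1(h-p),\label{R1}\\
\Delta k+\mu k&=\mu(1+b)h+\cR,\label{R2}
\end{align}
where $\cR=-\mu(1+b)p+\delta(Lq-g_2)+2\mu e_2\rho Wq$. Define
\[
\mathsf a=\frac{sU^2}{D}=\frac{U^3}{\phi+b\delta U^2},\qquad \eta=\frac{\av h}{\av\phi},\qquad \hat h=h-\eta\phi .
\]
We measure solutions and data by
\[
\cN^2=\eta^2+\av{(1+\mathsf a)y^2}+s\av{\hat h^2+b|\nabla\hat h|^2},\qquad
\|g\|_{\cH}^2=\Bigl\langle\frac{g_1^2}{1+\mathsf a}+g_2^2\Bigr\rangle .
\]

By \eqref{fine} we have $U^3\le C\mathsf a$. Since $U$ is bounded in $L^2$,
\begin{equation}\label{UI}
\frac{(1+U)^4}{1+\mathsf a}\le C(1+U)\quad\text{is uniformly integrable.}
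\end{equation}
Also $s/D\le\min\{s,U/\phi\}$, and $|\{\phi<1/2\}|=o(\delta)$ by \eqref{fine}. Hence
\begin{equation}\label{Dest}
s/D\to U_0\ \text{ in }L^1,\qquad s\av{D^{-2}}\to0 .
\end{equation}
Let $Q$ be the orthogonal projection onto $(\R\oplus E)^\perp$.

\begin{lem}\label{conv}
Fix $L$, and take real solutions of \eqref{R1}--\eqref{R2} with $\cN+\|g\|_\cH$ bounded. Pass to a subsequence with $\eta\to\eta_0$ and $Py\to\chi$, and put $y_0=\eta_0+\chi$ and $p_0=U_0(\eta_0-U_0y_0)$. Then:

{\rm(i)} $\|p\|=O(\sqrt\delta)$, $sp\to p_0$ in $L^1$, and $y,q\to y_0$ in $L^2$;

{\rm(ii)} $\sqrt s\,Qy\to0$ in $L^2$;

{\rm(iii)} $\av{F(y-Py)}\to0$ and $\av{Fy}\to\av{f(U_0)y_0}$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{pform}
p=\frac{\hat h}{D}-\delta\sqrt{\frac sD}\,\sqrt{\mathsf a}\,y+\eta\frac\phi D,\qquad 0<\frac\phi D\le\delta U .
\end{equation}
With \eqref{Dest}, this gives $\|p\|=O(\sqrt\delta)$ and $\|p\|_1=O(\delta)$. Hence $\sqrt s\,\cR\rightharpoonup0$ in $L^2$.

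We claim that $\sqrt s\,\hat h\rightharpoonup0$ in $L^2$. Let $X_0$ be a weak limit. By \eqref{R1} and \eqref{main}, $\Delta\hat h=O(\delta)$ in $L^2_{\rm loc}(\overline\Omega\setminus\cZ)$. So $\av{X_0\Delta\varphi}=0$ for every smooth $\varphi$ with $\partial_\nu\varphi=0$ that vanishes near $\cZ$.

To remove the last restriction, take a smooth function $j$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. The cutoff $j(W_0/t)$ satisfies the Neumann condition. We have $|\nabla W_0|^2\le CW_0$, since the even reflection of $W_0$ across $\partial\Omega$ is nonnegative and $C^{1,1}$. Therefore, for any smooth $\varphi$,
\[
\|\Delta(\varphi\,j(W_0/t))\|^2\le C_\varphi\int_{\{W_0<t\}}W_0^{-2}\to0\qquad\text{as }t\to0 .
\]
Thus $\av{X_0\Delta\varphi}=0$ for all Neumann test functions. As $\av{X_0}=0$, the claim follows.

By \eqref{fine} and \eqref{R2}, $\sqrt s\,Qk\rightharpoonup0$ in $H^2$. Also $b\sqrt s\,Qh\rightharpoonup0$ in $H^1$. Since $y=k-bh$, we obtain (ii). The mean of \eqref{R2} gives $\av y=\av h+o(1)$. Hence $y\to y_0$, and \eqref{pform} and \eqref{Dest} complete the proof of (i).

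Finally, $\av F=0$ and $rF=-s\Delta\phi$, so \eqref{fine} gives
\[
r\av{F(y-Py)}=-s\av{(\phi-\av\phi)\Delta Qk}-sb\av{\nabla\phi\cdot\nabla Qh}\to0 .
\]
The second limit in (iii) holds because $(1+U)^2|y|$ is uniformly integrable by \eqref{UI}.
\end{proof}

\subsection{The energy estimate}
Let $\gamma=r/(\kappa\lambda)$, so that alternative (c) of (H) means $1/32\le\gamma<2$. If (a) or (b) holds, set $t_0=0$. Otherwise $b=0$, and we set $t_0=|1-2\gamma|/4$ if $\gamma\ne1/2$, and $t_0=1/4$ if $\gamma=1/2$. Define
\[
\xi=\frac{\hat h}{UD},\qquad
\ell=\frac{\av{g_2Py}}{1+b}-\tau\Bigl\langle g_1\Bigl(y-\frac{2t_0}\gamma\xi\Bigr)\Bigr\rangle .
\]
By Lemma \ref{unif}, $U$ is bounded below. Hence $|\xi|\le C|\hat h|$, while $\sqrt{\mathsf a}\,\xi=D^{-3/2}\sqrt s\,\hat h$. It follows that $|\ell|\le C\cN\|g\|_\cH$. Since $D\to\infty$ locally uniformly off $\cZ$, \eqref{UI} also gives
\begin{equation}\label{xi}
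\av{(1+U)^2|\xi|}\to0\qquad\text{when $\cN$ is bounded.}
\end{equation}
From now on we pass to a subsequence along which $PF\to F_*\in E$.

\begin{lem}\label{energy}
The following holds for every sufficiently large fixed $L$. If $\cN+\|g\|_\cH$ is bounded and $\ell\to0$, then $\cN\to0$.
\end{lem}

\begin{proof}
We work along a subsequence as in Lemma \ref{conv}, on which $\cN$ also converges.

\emph{Step 1: an identity.} Let $\tilde h=h-\av h$. By \eqref{R2}, $\Delta y=\mu(h-y)-b\Delta h+\cR$. Multiply by $s\tilde h$ and use \eqref{fine} and Lemma \ref{conv}. This gives
\[
s\av{y\Delta h}=s\av{\mu\hat h^2+b|\nabla\hat h|^2-\mu(1+b)\hat hp}-\mu s\av{Ph\,Py}+o(1).
\]
By \eqref{R1}, the left side equals $-sr\av{f'(U)py}-\tau\av{g_1y}+o(1)$. The projection of \eqref{R2} is $(\mu+b\lambda)Ph=(\mu-\lambda)Py-P\cR$. Hence
\[
-\mu s\av{Ph\,Py}=\frac{(L-\theta)\|\chi\|^2+2\lambda e_2\omega\av{W_0y_0\chi}-\av{g_2Py}}{1+b}-\lambda\av{p_0\chi}+o(1).
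\]
Introduce
\[
X=\sqrt s\,\hat h,\quad Y=\sqrt{\mathsf a}\,y,\quad \vartheta=\frac1D,\quad
\gamma_1=-\frac{rf'(U)}{2\mu U},\quad \gamma_2=-\frac{rF}{\mu U^2}.
\]
By Lemma \ref{unif}, $\gamma_1$ and $\gamma_2$ converge uniformly to continuous functions which equal $\gamma$ on $\cZ$. Substituting \eqref{pform} and using \eqref{UI}, we find
\[
s\av{\mu\hat h^2-\mu(1+b)\hat hp+rf'(U)py}=\mu\av{I_1}+r\eta_0\av{f'(U_0)U_0y_0}+o(1),
\]
where
\[
I_1=(1-(1+b)\vartheta)X^2+(1+b-2\gamma_1)\vartheta^{1/2}XY+2\gamma_1Y^2 .
\]

\emph{Step 2: positivity near $\cZ$.} In case (a), $\vartheta\le\delta U/\phi\le C\sqrt\delta$. So $I_1$ is uniformly positive definite in a fixed neighborhood of $\cZ$. In case (b), $\cZ$ is empty.

In the remaining case $b=0$, and we need a second inequality. With $\Phi=s\phi=UD$ we have
\[
\Delta(\Phi\xi^2)=2\Phi|\nabla\xi|^2+2\xi\Delta\hat h+rF\xi^2,
\]
and therefore $s\av{2\xi\Delta\hat h+rF\xi^2}\le0$. By \eqref{R1},
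\[
s\Delta\hat h=-srf'(U)\frac{\hat h-Uy}{D}+\eta r(F-f'(U)U)-\tau g_1+o(1)\quad\text{in }L^2 .
\]
Using \eqref{xi}, we deduce that
\begin{equation}\label{second}
\mu\av{I_2}\le2\tau\av{g_1\xi}+o(1),\qquad I_2=(4\gamma_1-\gamma_2)\vartheta^2X^2-4\gamma_1\vartheta^{3/2}XY .
\end{equation}
For $\gamma_1=\gamma_2=\gamma$, the form $I_1+(t_0/\gamma)I_2$ is positive definite exactly when
\[
\vartheta(1-2\gamma-4t_0\vartheta)^2<8\gamma(1-\vartheta)+24\gamma t_0\vartheta^2 .
\]
This holds for all $\vartheta\in[0,1]$:
\begin{itemize}
\item If $1/32\le\gamma<1/2$, the left side is $16t_0^2\vartheta(1-\vartheta)^2\le4t_0^2(1-\vartheta)$, and $4t_0^2<1/4\le8\gamma$.
\item If $1/2<\gamma<2$, it is $16t_0^2\vartheta(1+\vartheta)^2\le4t_0^2(1-\vartheta)+64t_0^2\vartheta^2$. Here $4t_0^2<8\gamma$ and $64t_0<24\gamma$.
\item If $\gamma=1/2$, the inequality reads $\vartheta^3<4(1-\vartheta)+3\vartheta^2$.
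\end{itemize}
Thus in all cases $I_1+(t_0/\gamma)I_2\ge c(X^2+Y^2)$ in a fixed neighborhood of $\cZ$, with $c>0$.

\emph{Step 3: passage to the limit.} Combine the identities of Step 1, and add $t_0/\gamma$ times \eqref{second} if $t_0>0$. On $\{W_0\ge t\}$, with $t>0$ fixed, $\vartheta\to0$ uniformly and $Y\to U_0^{3/2}y_0$ in $L^2$. On $\{W_0<t\}$ we use Step 2. Letting first $n\to\infty$ and then $t\to0$, we obtain
\begin{equation}\label{final}
c\,\mathcal D+\mathcal B(y_0)+\frac{L}{1+b}\|\chi\|^2\le0
\end{equation}
for some $c>0$. Here $\mathcal D=\lim\cN^2-\eta_0^2-\av{(1+U_0^3)y_0^2}$ is nonnegative by Fatou's lemma, and
\[
\mathcal B(y_0)=r\av{f'(U_0)p_0y_0}-\lambda\av{p_0\chi}+\frac{2\lambda e_2\omega\av{W_0y_0\chi}-\theta\|\chi\|^2}{1+b}.
\]
By Lemma \ref{conv}(iii), $y_0$ belongs to the finite-dimensional space
\[
\mathcal E=\bigl\{y_0\in\R\oplus E:\ \av{U_0^3y_0^2}<\infty,\ \av{f(U_0)y_0}=\av{F_*y_0}\bigr\}.
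\]
Neither $\mathcal E$ nor the quadratic form $\mathcal B$ depends on $L$.

Suppose that $1\in\mathcal E$, and let $M_j=\av{U_0^j}$. Then $M_2=\kappa M_1$ and $M_3\ge M_2^2/M_1=\kappa^2M_1$. As in the nondegeneracy computation of \cite{KW},
\[
\mathcal B(1)=r\Bigl(\frac2\kappa M_3-\Bigl(1+\frac2\kappa\Bigr)M_2+M_1\Bigr)\ge r(\kappa-1)M_1>0 .
\]
So, whether or not $1\in\mathcal E$, the form $\mathcal B$ is positive at every nonzero element of $\mathcal E\cap\{\chi=0\}$. Hence $\mathcal B+L\|\chi\|^2/(1+b)$ is positive definite on $\mathcal E$ for large $L$. Then \eqref{final} gives $y_0=0$ and $\mathcal D=0$, that is, $\cN\to0$.
\end{proof}

\subsection{Proofs of Proposition \ref{eig} and Theorem \ref{inst}}
\begin{proof}[Proof of Proposition \ref{eig}]
It suffices to argue along subsequences. Fix $L>\Lambda$ as in Lemma \ref{energy}. Then $\cN\le C\|g\|_\cH$ for large $n$. Indeed, otherwise we could normalize so that $\cN=1$ and $\|g\|_\cH\to0$, contradicting that lemma.

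In the variables $(h,k)$, the principal part of $L-\cA$ is a diagonal Laplacian, so this operator is Fredholm of index zero. Thus $T=(L-\cA)^{-1}$ exists, is compact, and is bounded uniformly in the norm of $\cH$. Let $\Pi$ be the orthogonal projection onto $\{0\}\times(\R\oplus E)$. Lemma \ref{conv}(i) gives $\|T-\Pi T\|\to0$. Along a subsequence, $\Pi T\Pi$ converges to an operator $T_0$ on $\R\oplus E$.

The operators $\Pi T$ are block triangular, with diagonal blocks $\Pi T\Pi$ and $0$. Their resolvents are therefore uniformly bounded away from $\operatorname{spec}(T_0)\cup\{0\}$. Comparing Riesz projections, we see that the eigenvalues of $T$ that stay away from $0$ converge, with multiplicities, to the nonzero eigenvalues of $T_0$.

We claim that $T_0W_0=(L-\Lambda)^{-1}W_0$. Let $V=(p^*,q^*)$ be the perturbation with $(h,k)=(\phi,\psi)$. Then
\[
sp^*=\frac{U(1+bU)}{D}\le U,\qquad q^*=W-b\delta U+bp^* .
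\]
Thus $sp^*\to0$ almost everywhere and in $L^1$, and $\|V-(0,W_0)\|_\cH\to0$. Put $g=(\Lambda-\cA)V$. From \eqref{main}, \eqref{R1} and \eqref{R2},
\begin{align*}
\tau g_1&=rF-rf'(U)sp^*+\tau\Lambda p^*+\rho re_1(\phi-p^*),\\
g_2&=\mu(1+b)(U-sp^*)+\Lambda q^*+\mu e_2s\rho\,W(2q^*-W).
\end{align*}
By \eqref{UI}, $\|g\|_\cH$ is bounded and $\|(\tau g_1-rF,0)\|_\cH\to0$.

Now let $(p,q)=Tg$. Using Lemma \ref{conv}(iii) and \eqref{xi}, and then the projection of \eqref{zeq} onto $E$, we get
\begin{align*}
(1+b)\ell&=\bigl\langle[(1+b)(\mu U-rF)+\Lambda W_0+\lambda e_2\omega W_0^2]\,Py\bigr\rangle+o(1)\\
&=\bigl\langle[(\Lambda-\theta)\zeta+2\lambda e_2\omega W_0^2]\,Py\bigr\rangle+o(1).
\end{align*}
The last mean vanishes if $\omega=0$. It also vanishes if $\lambda$ is simple, because then $\lambda e_2PW_0^2=K_2\zeta$. By Lemma \ref{energy}, $\|Tg\|_\cH\to0$. Since $V=(L-\Lambda)TV+Tg$, the claim follows. Hence $\cA$ has an eigenvalue converging to $\Lambda$.

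For $g=(0,1)$ we have $\ell=0$, so $T_01=0$. If $\lambda$ is simple, the only nonzero eigenvalue of $T_0$ is therefore the simple eigenvalue $(L-\Lambda)^{-1}$. Since $\cA$ is real, the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inst}]
With $\omega=0$, Proposition \ref{eig} and \eqref{rate} give the eigenvalue
\[
\sigma=d_2\delta(K_1+o(1))=\lambda\varepsilon(1+o(1)).
\]
Let $\lambda$ be simple. Consider the solutions of Section 3.2 with $\rho=0$ in the part $\{\av{z\zeta_\pm}>0\}$. For small $\varepsilon$, Proposition \ref{eig} shows that $0$ is not an eigenvalue. By \eqref{apri}, the projection of this solution set to $\varepsilon$ is proper over some interval $(0,\varepsilon_0)$. By the implicit function theorem it is a finite covering. So the set consists of finitely many smooth curves parameterized by $\varepsilon$, and it is nonempty by Theorem \ref{exist}.
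\end{proof}

\section{Connection and instability of steady states of the SKT model with large cross-diffusion}

\begin{proof}[Proof of Theorem \ref{full}]
Apply Lemma \ref{deg} and the continuation principle along the path
\[
(\delta,\rho)=(1/s,\,s/\alpha),\qquad 1/\delta_0\le s\le\alpha\delta_0 .
\]
This gives $\varGamma^{(\alpha)}$, and $\varGamma^{(\alpha)}_\pm$ when $\lambda$ is simple. Since $\av v=\rho$, \eqref{two} follows from \eqref{apri}.

(i) Let $C\alpha^{-1/2}\le\varepsilon_*\le1/C$, with $C$ large. By \eqref{two}, $\varepsilon>\varepsilon_*$ at both ends of the path, and $\varepsilon<\varepsilon_*$ where $s=\sqrt\alpha$. Suppose that no point with $s<\sqrt\alpha$ has $\varepsilon=\varepsilon_*$. Then $\{s<\sqrt\alpha,\ \varepsilon>\varepsilon_*\}$ is a nonempty proper open and closed subset of $\varGamma^{(\alpha)}$, which is impossible. The same argument applies to $s>\sqrt\alpha$. This gives the two solutions, and \eqref{two} gives their sizes.

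Let $\alpha\to\infty$ with $\varepsilon$ fixed. For the lower solutions, $\delta$ is bounded below and $\rho\to0$. The compactness established in Section 3.2 gives the limit.

For the upper solutions, $\delta\to0$ and $\rho$ is bounded below. Suppose that all profiles satisfy $\min\zeta>-1$. If $\delta_0$ was chosen small enough, Lemma \ref{limit} bounds $U$ and $W$ above and below by positive constants. By \eqref{main}, along a subsequence $\phi$ tends to a positive constant and $\psi$ converges in $C^1$. Thus $uv\to\tau_*>0$, and $v$ has a positive limit, which is nonconstant by \eqref{apri}. The second equation of \eqref{SKT} and the integral of the first pass to the limit and give \eqref{sh1}.

(ii) At points with $s=\sqrt{K_1\alpha/K_2}$, formula \eqref{rate} gives the stated upper bound for $\min\varepsilon$. By \eqref{two}, the minimizing points then form a large sequence. Formula \eqref{rate} and the arithmetic--geometric mean inequality give the lower bound.

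If the last assertion failed, there would be a large sequence of states that are not spectrally unstable, with profile $\zeta_\pm$ and $s^2/\alpha\to\omega\le\omega_0$. Since $K_1-\omega K_2>0$, this contradicts Proposition \ref{eig}.
\end{proof}

\section{Nonexistence of blowing-up steady states at eigenvalues of even multiplicity}
The necessary condition \eqref{red} depends on $\Omega$ only through $\lambda$ and the joint distribution of a basis of $E$. We first construct a distribution for which \eqref{red} has no solution. We then approximate it by the distribution of eigenfunctions.

\subsection{A reduced problem without solutions}
Put
\[
\mathsf g(t)=(\lambda-r)\log(1+t)-\frac{r}{\kappa(1+t)},\qquad \mathsf h(t)=f\Bigl(\frac1{1+t}\Bigr),
\]
so that $\mathsf g'(\zeta)=\lambda U_0-rf(U_0)$. For a compactly supported measure $\pi$ on $\R^m$, define
\[
G_\pi(\xi)=\int\mathsf g(\xi\cdot X)\,d\pi,\qquad H_\pi(\xi)=\int\mathsf h(\xi\cdot X)\,d\pi,\qquad C_\pi=\int XX^{T}d\pi .
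\]

\begin{lem}\label{measure}
Under the hypotheses of Theorem \ref{counter}, there are $R_1>1$ and a probability measure $\pi$ with mean zero and compact support in $\{|X|<1/R_1\}$ which has the following property.
\begin{itemize}
\item[$(*)$] $H_\pi<0$ on $\{|\xi|=R_1\}$, and the vectors $\nabla G_\pi(\xi)$ and $C_\pi\xi$ are linearly independent at every zero of $H_\pi$ in $\{|\xi|\le R_1\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $S$ be the unit sphere of $\R^m$, and write $\xi=te$ with $e\in S$.

\emph{Step 1: a rotation invariant measure.} Let $X$ be uniformly distributed on the sphere of radius $R<1$. Consider the ratio of the means of $(1+X_1)^{-2}$ and $(1+X_1)^{-1}$. As $R\uparrow1$, it tends to $\infty$ if $m\le4$. If $m\ge6$, the two means tend to the beta integrals $\frac{m-2}{m-5}$ and $\frac{m-2}{m-3}$, and the ratio tends to $\frac{m-3}{m-5}>\kappa$.

Mix this distribution with a small multiple of the uniform distribution on the ball, and contract until the ratio equals $\kappa$. We obtain a rotation invariant probability measure $\pi_0$ on a closed ball $B_R$, with a new $R<1$, which dominates a positive multiple of Lebesgue measure on $B_R$. Moreover $H_{\pi_0}=0$ on $S$. Fix $R_1\in(1,1/R)$. By Lemma \ref{ray}, $H_{\pi_0}$ has no other zeros in $\{|\xi|\le R_1\}$, and its radial derivative on $S$ is a constant $H'<0$.

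\emph{Step 2: prescribing perturbations.} Take any three polynomials on $S$. We claim that they are the restrictions of $G_{\pi'}$, $\partial_tG_{\pi'}$ and $H_{\pi'}$ for some signed measure $\pi'$ with bounded density on $B_R$ whose moments of order at most $2$ vanish.

By linearity, it suffices to treat three multiples of a single spherical harmonic $Y$ of degree $l$. We use a density $\varrho(|X|)Y(X/|X|)$. The Funk--Hecke formula gives
\[
\int_S(e\cdot e')^jY(e')\,de'=\beta_{jl}Y(e),\qquad \beta_{jl}\ne0\ \text{ for }j=l,l+2,\dots
\]
For $j\ge1$, the $j$th Taylor coefficients of $\mathsf g$, $t\mathsf g'$ and $\mathsf h$ are $(-1)^j$ times
\[
\frac{r-\lambda}{j}-\frac r\kappa,\qquad r-\lambda-\frac{rj}\kappa,\qquad 1-\frac{j+1}\kappa .
\]
These three rational functions of $j$ are linearly independent if $r\ne\lambda$ and $r\ne\kappa\lambda$. This is our hypothesis $d_1\lambda/a_2\notin\{A,B\}$. A nonzero rational function has only finitely many zeros. Hence the three Taylor series, with $j$th coefficients multiplied by $\beta_{jl}$, together with $1,t,t^2$, are six linearly independent functions on $(0,R)$. Their integrals against $\varrho(t)t^{m-1}$ can therefore be prescribed by a bounded $\varrho$. This proves the claim.

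\emph{Step 3: a one-form without zeros.} Identify $\R^m$ with $\mathbb C^{m/2}$, with coordinates $z_j$. Put $Z=\sum_jj|z_j|^2$ and $x+iy=\sum_jz_j$. The form $dZ+x\,dy-y\,dx$ has no zeros on $S$. Indeed, its value on the tangent field $iz$ is $x^2+y^2$. Where $x=y=0$, at least two of the $z_j$ are nonzero, so $dZ\ne0$ on the tangent space. We write this form as $dp_1+p_2\,dp_3$, with $p_1=Z-xy$, $p_2=2x$ and $p_3=y$.

\emph{Step 4: conclusion.} By Step 2, choose $\pi_1$ and $\pi_2$ such that, on $S$,
\[
G_{\pi_1}=0,\qquad \partial_tG_{\pi_1}=p_3,\qquad H_{\pi_1}=-H'p_2,\qquad G_{\pi_2}=p_1 .
\]
For small $\epsilon>0$, $\pi=\pi_0+\epsilon\pi_1+\epsilon^2\pi_2$ is a probability measure with mean zero. The matrix $C_\pi$ is a positive multiple of the identity, and $H_\pi<0$ for $|\xi|=R_1$. The zeros of $H_\pi$ in $\{|\xi|\le R_1\}$ are given by $t=1+\epsilon p_2(e)+O(\epsilon^2)$. At such a zero, the differential of $G_\pi(te)$ in $e$, at fixed $t$, is
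\[
\epsilon(t-1)\,dp_3+\epsilon^2dp_1+O(\epsilon^3)=\epsilon^2(dp_1+p_2\,dp_3)+O(\epsilon^3)\ne0 .
\]
This proves $(*)$.
\end{proof}

\subsection{Construction of the domain and proof of Theorem \ref{counter}}
The next proof follows Colin de Verdi\`ere's method for prescribing multiple eigenvalues \cite{CdV}; see also \cite{JM} for domains with thin channels. We give the argument because we need pointwise control of the eigenfunctions.

\begin{lem}\label{domain}
Let $N\ge3$ or $N=m=2$. Let $\pi$ be a probability measure on $\R^m$ with mean zero, invertible $C_\pi$, and compact support in an open ball $B'$. Then there are bounded smooth domains in $\R^N$ whose least positive eigenvalue has multiplicity $m$, with eigenbases $X=(\varphi_1,\dots,\varphi_m)$ that take values in $B'$ and whose distributions under $dx/|\Omega|$ converge weakly to $\pi$.
\end{lem}

\begin{proof}
\emph{Step 1: a weighted graph.} By approximation, we may assume that $\pi$ consists of $n\ge m+2$ atoms $X_i$ with masses $\mathsf m_i>0$, and that no three atoms are collinear if $m=2$. On the complete graph, take the conductances
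\[
c^0_{ij}=\mathsf m_i\mathsf m_j(1+\epsilon_0X_i\cdot C_\pi^{-1}X_j),
\]
which are positive for small $\epsilon_0>0$. Let $E_0\subset L^2(\pi)$ be the space of linear functions, and $P_0$ the orthogonal projection onto it. Then
\[
\sum_{i<j}c_{ij}^0(x_i-x_j)^2=\operatorname{Var}_\pi(x)-\epsilon_0\|P_0x\|^2_{L^2(\pi)} .
\]
So $E_0$ is the eigenspace of the least positive eigenvalue of this energy.

For conductances $\mathbf c$ near $\mathbf c^0$, consider the spectral subspace of the $m$ least positive eigenvalues. Project a fixed orthonormal basis of $E_0$ onto it and orthonormalize. Let $\mathbf M(\mathbf c)$ be the symmetric matrix of the energy in this basis. The matrix $\mathbf M(\mathbf c^0)$ is scalar, and $\partial\mathbf M/\partial c_{ij}$ at $\mathbf c^0$ is the matrix of $(x_i-x_j)^2$ on $E_0$. These forms span all quadratic forms on $E_0$, so $\mathbf M$ is a submersion at $\mathbf c^0$. Brouwer's theorem then gives the following stability property: every continuous map uniformly close to $\mathbf M$ takes the value $\mathbf M(\mathbf c^0)$ at a point close to $\mathbf c^0$.

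\emph{Step 2: embedding the graph.} If $N\ge3$, place the vertices in general position, so that the straight edges do not cross.

If $N=m=2$, draw the segments $[X_i,X_j]$ and make every crossing a new vertex of mass zero. Give a piece of length $l$ of $[X_i,X_j]$ the conductance $c^0_{ij}|X_i-X_j|/l$. By the Cauchy--Schwarz inequality, the new energy is at least the old one, with equality for affine functions. Thus the least positive eigenvalue is unchanged, and its eigenspace still consists of the linear functions. The submersion property persists, since there are three pairwise nonparallel edges.

The sum of the energy and mass matrices is positive definite, so $\mathbf M$ also depends smoothly on the masses. By the implicit function theorem, we can give the new vertices small positive masses and adjust $\mathbf c^0$ so that the eigenvalue stays double and $\mathbf M$ stays a submersion. The values and the distribution of the eigenbasis change arbitrarily little. We keep the notation $n,\mathsf m_i,X_i$ for the new graph.

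\emph{Step 3: thickening.} Replace the vertices by small disjoint smooth chambers $D_i$ with volumes proportional to $\mathsf m_i$. We choose $\partial D_i$ flat and orthogonal to each edge where that edge leaves it. Let $l_{ij}$ be the length of an edge outside the chambers. Replace the edge by a circular cylinder of cross-section $\epsilon^{N-1}c_{ij}l_{ij}$, and round the junctions by a fixed profile scaled with the radius. Call the resulting domain $\Omega_\epsilon(\mathbf c)$. The estimates below are uniform for $\mathbf c$ near $\mathbf c^0$.

Suppose that $\int\varphi^2\le C$ and $\int|\nabla\varphi|^2\le C\epsilon^{N-1}$, and let $x_i$ be the mean of $\varphi$ on $D_i$. Choose $q>2N/(N-1)$ with $H^1(D_i)\subset L^q(D_i)$. The mean of $\varphi$ on any set $D_i\cap B(x,\epsilon)$, $x\in\overline{D_i}$, differs from $x_i$ by at most
\[
C\epsilon^{-N/q}\|\varphi-x_i\|_{L^q(D_i)}\le C\epsilon^{(N-1)/2-N/q}=o(1).
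\]
By the Poincar\'e and trace inequalities at scale $\epsilon$, the means over the adjacent ends of the cylinders are also $x_i+o(1)$. The cross-sectional means along each cylinder are bounded in $H^1$. Consequently
\begin{equation}\label{thin}
\int\varphi^2=\sum|D_i|x_i^2+o(1),\qquad
\epsilon^{1-N}\int|\nabla\varphi|^2\ge\sum c_{ij}(x_i-x_j)^2-o(1).
\end{equation}
Functions that are constant on the chambers and junctions and affine along the cylinders give asymptotic equality. By the min-max principle, the first $n$ eigenvalues divided by $\epsilon^{N-1}$ converge to those of the graph with masses $|D_i|$. The spectral subspaces of separated groups of these eigenvalues converge as well.

Form the analogue of $\mathbf M(\mathbf c)$ for $\Omega_\epsilon(\mathbf c)$ by projecting functions that are constant on the chambers and zero elsewhere. It is continuous in $\mathbf c$ and, after normalization, converges uniformly to $\mathbf M$. By Step 1, there are $\mathbf c_\epsilon\to\mathbf c^0$ for which the least positive eigenvalue of $\Omega_\epsilon(\mathbf c_\epsilon)$ has multiplicity exactly $m$. We can choose an eigenbasis $X$ that converges to $X_i$ in $L^2(D_i)$. This gives the convergence of distributions.

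\emph{Step 4: pointwise control.} The components of $X$ give asymptotic equality in \eqref{thin}. Their cross-sectional means therefore converge uniformly to affine functions along the cylinders. At scale $\epsilon$ the boundary is uniformly smooth. Local elliptic estimates bound the oscillation of a component $\varphi$ on balls of radius comparable to $\epsilon$ by
\[
C\epsilon^{1-N/2}\|\nabla\varphi\|_{L^2}+C\epsilon^2\|\varphi\|_\infty\le C\epsilon^{1/2}+C\epsilon^2\|\varphi\|_\infty .
\]
Hence $X$ is uniformly bounded, and its values lie within $o(1)$ of the convex hull of the $X_i$. For small $\epsilon$ they lie in $B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $\pi$ and $R_1$ from Lemma \ref{measure}. Choose an open ball $B'$ centered at $0$ which contains $\operatorname{supp}\pi$ and has radius less than $1/R_1$. For probability measures on $\overline{B'}$, weak convergence implies convergence of $C_\pi$, and uniform convergence of $H_\pi$ and $\nabla G_\pi$ on $\{|\xi|\le R_1\}$. So $(*)$ is an open condition. Lemma \ref{domain} thus gives a domain with an eigenbasis $X$ whose distribution $\tilde\pi$ satisfies $(*)$. A dilation makes the eigenvalue equal to $\lambda$ and does not change $\tilde\pi$.

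Suppose that $a_2/\lambda$ is a blow-up point for some $\beta\ge0$. Lemma \ref{limit} gives a profile $\zeta=\xi\cdot X\in\Sigma$. Since $H_{\tilde\pi}<0$ on $\{|\xi|=R_1\}$, Lemma \ref{ray} implies $|\xi|<R_1$. Hence $\min\zeta>-1$ and $H_{\tilde\pi}(\xi)=0$. Now \eqref{red} reads
\[
K_1C_{\tilde\pi}\xi+(1+b)\nabla G_{\tilde\pi}(\xi)=0,
\]
which contradicts $(*)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CdV} Y. Colin de Verdi\`ere, Construction de laplaciens dont une partie finie du spectre est donn\'ee, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 20 (1987), 599--615.
\bibitem{JM} S. Jimbo and Y. Morita, Remarks on the behavior of certain eigenvalues on a singularly perturbed domain with several thin channels, \emph{Comm. Partial Differential Equations} 17 (1992), 523--552.
\bibitem{Ku} K. Kuto, Limiting structure of shrinking solutions to the stationary Shigesada-Kawasaki-Teramoto model with large cross-diffusion, \emph{SIAM J. Math. Anal.} 47 (2015), 3993--4024.
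\bibitem{KW} K. Kuto and Y. Wu, The existence and instability of blowing-up steady states for the Shigesada-Kawasaki-Teramoto competition model with cross-diffusion, arXiv:2511.15039.
\bibitem{LTW} K.-Y. Lam, D. Tang and Z.-A. Wang, Existence of positive steady-state solutions to the SKT competition system with cross-diffusion, \emph{SIAM J. Math. Anal.} 57 (2025), 6039--6071.
\bibitem{LS} J. Leray and J. Schauder, Topologie et \'equations fonctionnelles, \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 51 (1934), 45--78.
\bibitem{LW} Q. Li and Y. Wu, Existence and instability of some nontrivial steady states for the SKT competition model with large cross diffusion, \emph{Discrete Contin. Dyn. Syst.} 40 (2020), 3657--3682.
\bibitem{LN1} Y. Lou and W.-M. Ni, Diffusion, self-diffusion and cross-diffusion, \emph{J. Differential Equations} 131 (1996), 79--131.
\bibitem{LN2} Y. Lou and W.-M. Ni, Diffusion vs cross-diffusion: an elliptic approach, \emph{J. Differential Equations} 154 (1999), 157--190.
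\bibitem{LNY1} Y. Lou, W.-M. Ni and S. Yotsutani, On a limiting system in the Lotka-Volterra competition with cross-diffusion, \emph{Discrete Contin. Dyn. Syst.} 10 (2004), 435--458.
\bibitem{LNY2} Y. Lou, W.-M. Ni and S. Yotsutani, Pattern formation in a cross-diffusion system, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 1589--1607.
\bibitem{NWX} W.-M. Ni, Y. Wu and Q. Xu, The existence and stability of nontrivial steady states for S-K-T competition model with cross diffusion, \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 5271--5298.
\bibitem{Ra} P. H. Rabinowitz, On bifurcation from infinity, \emph{J. Differential Equations} 14 (1973), 462--475.
\bibitem{SKT} N. Shigesada, K. Kawasaki and E. Teramoto, Spatial segregation of interacting species, \emph{J. Theoret. Biol.} 79 (1979), 83--99.
\end{thebibliography}
\end{document}
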